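\documentclass[12pt]{article}
\usepackage{jheppub}

\def\CN{{\cal N}}
\def\CW{{\cal W}}
\def\CM{{\cal M}}
\def\CV{{\cal V}}
\def\CE{{\cal E}}
\def\CT{{\cal T}}
\def\CF{{\cal F}}
\def\CL{{\cal L}}
\def\CD{{\cal D}}
\def\IC{{\mathbb C}}
\def\IP{{\mathbb P}}
\def\fm{{\mathfrak m}}
\def\ft{{\mathfrak t}}
\def\eps{\epsilon}
\newcommand{\Tr}{{\rm Tr\,}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{Surface Defects and Monopole Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine the effective twisted superpotential of the surface defect obtained by coupling an arbitrary massive $2d$ $\CN=(2,2)$ theory to a $4d$ $\CN=2$ gauge theory. The $2d$ theory enters only through its own twisted superpotential and needs no Lagrangian. The bulk enters through one Hamiltonian, the quadratic Casimir corrected by a single monopole operator. We derive the formula to all instanton orders, treating small instantons in the same way for every defect. It holds for pure gauge theory with any simple gauge group, and for a class of theories with matter which includes $SU(N)$ with $N_f\leq 2N-2$. For pure gauge theories and SQCD we resum it into explicit vacuum equations and prove that its monodromies are Seiberg-Witten periods. The resolvent rule of Gaiotto, Gukov and Seiberg for these theories follows as a special case, and chiral multiplets in arbitrary representations are solved in closed form.}

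\begin{document}
\maketitle

\section{Introduction}

A two-dimensional theory with $(2,2)$ supersymmetry and flavor symmetry $G$ becomes a half-BPS surface defect of a four-dimensional $\CN=2$ gauge theory when the bulk fields gauge $G$ \cite{GW,AGGTV,Gaiotto}. In a massive vacuum the defect is described by an effective twisted superpotential $\CW$. The derivatives of $\CW$ along the Coulomb branch are the electric and magnetic monodromies which the defect imposes on the low energy Abelian gauge fields.

This description leads to a puzzle \cite{Gaiotto}. The monodromy parameters are periodic, so $\CW$ should be defined up to integer combinations of the bulk periods $a$ and $a_D$. The superpotential $\CW_{2d}$ of the isolated $2d$ theory knows nothing about $a_D$. Bulk instantons must supply exactly the right multivaluedness, whichever $2d$ theory we start from.

Gaiotto, Gukov and Seiberg \cite{GGS} found the mechanism for gauged linear sigma models (GLSMs) in which a unitary gauge group acts on fundamental chiral multiplets: the one-loop term of each multiplet is replaced by a double integral of the bulk resolvent. They left open other representations, other gauge groups, and the origin of the hidden vacua on the second sheet of the resolvent. Their rule was later matched with instanton counting \cite{GLMS,Ashok,Nekrasov4}. Gorsky, Le Floch, Milekhin and Sopenko \cite{GLMS} also proposed instanton sums for GLSMs with higher representations of $U(N)$. For general $G$, the monodromy defect of Borel type is governed by the affine Toda system \cite{Br,BE}, and certain minuscule defects were studied in \cite{LP}. We are not aware of an exact result for a general $2d$ theory.

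In this paper we give one. The function $\CW_{2d}(\sigma)$ of the twisted masses defines a Lagrangian submanifold $y=\exp(\partial\CW_{2d}/\partial\sigma)$. We show that the vacua of the coupled system are its intersections with the fibers of the Seiberg-Witten integrable system, written in the coordinates $(\sigma,y)$, and that $\CW$ is an action integral along the fiber. The result covers all simple gauge groups and all representations of the $2d$ matter, as well as non-linear sigma models and theories with no Lagrangian.

A definition of the coupled system must say what happens when an instanton shrinks on top of the defect, and different choices can give different answers. We resolve small instantons by stable maps in the plane transverse to the defect. The $2d$ fields then always see a smooth gauge field, so no reference to a $2d$ Lagrangian is needed. All our statements refer to this definition. It reproduces the formulas of \cite{GGS} for pure $SU(N)$ and for SQCD with $N_f\leq 2N-2$. It also respects $2d$ dualities and has the required monodromies. We will see that the direct extensions of the resolvent rule can fail both tests.

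Several ingredients are borrowed. The Lagrangian attached to a $2d$ theory is Teleman's \cite{Teleman}, see also \cite{CCL}. It lives in the Coulomb branch of a three-dimensional gauge theory \cite{BDG,BFN}, whose relation to Toda systems is studied in \cite{BFM,JY}. Instantons were described as maps to the affine Grassmannian in \cite{Atiyah,BFG}, and Braverman \cite{Br} interpreted their partition function as a Gromov-Witten $J$-function. Our passage to the flat space limit follows the method of \cite{BE}.

The paper is organized as follows. In section 2 we state the formula. In section 3 we solve examples of increasing generality: pure $SU(2)$, SQCD, and pure gauge theory with any gauge group. Section 4 derives the formula from instanton counting. In section 5 we discuss monodromies and hidden vacua, and section 6 lists some open problems. The facts we need about moduli spaces are established in the appendix.

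\section{Coupling to a general two-dimensional theory}

Let $G$ be simple and simply connected, with Cartan subalgebra $\ft$, highest root $\theta$ and dual Coxeter number $h$. We normalize the inner product on $\ft$ so that $\alpha^\vee\cdot\alpha^\vee=2$, and hence $\alpha^\vee\cdot\sigma=\alpha(\sigma)$, for long roots $\alpha$. We denote by $y$ a point of the dual torus $T^\vee$, by $y^\nu$ the character associated to an element $\nu$ of the coroot lattice, and by $\partial$ the logarithmic derivative $y\partial_y$. A factor of $2\pi i$ is absorbed in all twisted superpotentials, so that a chiral multiplet of mass $x$ contributes $-x\log (x/e)$.

\subsection{The bulk theories}

The bulk contains full hypermultiplets in a representation $U$, with weights $w$ and masses $\mu_w$. The choice of $U$ rather than its conjugate is part of the data. We impose two conditions.
\begin{itemize}
\item[(a)] Every weight obeys $|w(\theta^\vee)|\leq 1$. The number $\ell$ of weights with $w(\theta^\vee)=1$ is then the Dynkin index of $U$, and the instanton counting parameter $q$ has dimension $2h-\ell$.
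\item[(b)] On the convex hull $\Pi$ of the Weyl orbit of $\theta^\vee$, the function
\begin{equation}
\Delta(\nu)=\sum_{\alpha>0}|\alpha(\nu)|-\frac12\sum_w|w(\nu)|
\end{equation}
is bounded above by its value at the vertices, $\Delta(\theta^\vee)=2h-2-\ell$.
\end{itemize}
Pure gauge theory satisfies (b) for every $G$, because $\Delta$ is then convex. For $SU(N)$ with $N_f$ fundamentals we have $\Delta(\nu)\leq (N-1-N_f/2)\sum_i|\nu_i|$, and $\sum_i|\nu_i|\leq 2$ on $\Pi$, so (b) holds for $N_f\leq 2N-2$. The same estimate works for $Sp(n)$ with $N_f\leq 2n$.

\subsection{The twisted superpotential}

To such a theory we associate the Hamiltonian
\begin{equation}\label{eq:H}
H(\sigma,y)=\frac12\sigma^2-q\,\fm(\sigma,y)~,\qquad
\fm=\sum_{\alpha\ {\rm long}}c_\alpha(\sigma)\,\big(y^{\alpha^\vee}-1\big)~,
\end{equation}
where
\begin{equation}\label{eq:c}
c_\alpha(\sigma)=\frac{\prod_{w(\alpha^\vee)=-1}\big(w(\sigma)-\mu_w\big)}{\alpha(\sigma)^2\prod_{\beta(\alpha^\vee)=1}\beta(\sigma)}~.
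\end{equation}
Here $\beta$ runs over roots. The function $\fm$ is a monopole operator of charge $\theta^\vee$ in the sense of \cite{BDG,BFN}. The phase space has coordinates $(\sigma,y)$ modulo the Weyl group, and Liouville form $\lambda=\sigma\cdot d\log y$.

Take any $2d$ theory with $G$ symmetry, and a vacuum which is massive when the twisted masses $\sigma\in\ft$ are close to a generic value $a$. Let $\CW_{2d}(\sigma)$ be its twisted superpotential. Our main result is that the coupled system is solved, to all orders in $q$, in two steps.
\begin{itemize}
\item Find the series $S(y)=\sum_{k\geq1}q^kS_k(y)$, with $S_k$ Laurent polynomials without constant term, such that
\begin{equation}\label{eq:HJ}
H(a+\partial S,\,y)\quad\text{is independent of $y$.}
\end{equation}
The series is unique, since the equation at order $q^k$ gives $a\cdot\partial S_k$ in terms of lower orders. This step does not involve the defect.
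\item Extremize over $\sigma$ and $y$, on the branch with $\sigma=a+O(q)$:
\begin{equation}\label{eq:main}
\CW=\underset{\sigma,\,y}{\rm ext}\,\Big[\CW_{2d}(\sigma)-(\sigma-a)\cdot\log y+S(y)-S(1)\Big]~.
\end{equation}
\end{itemize}
For instance, the one-instanton correction for any defect is
\begin{equation}\label{eq:oneinst}
\CW=\CW_{2d}(a)+q\sum_{\alpha\ {\rm long}}\frac{c_\alpha(a)}{\alpha(a)}\Big(e^{\alpha^\vee\cdot\,\partial_a\CW_{2d}}-1\Big)+O(q^2)~.
\end{equation}
It also follows from (\ref{eq:main}) that the derivative of $\CW$ with respect to a $2d$ coupling equals the derivative of $\CW_{2d}$, evaluated at the extremal $\sigma$.

We will show in section 3 that, for SQCD and for all pure gauge theories, $H$ belongs to a complete set of commuting Hamiltonians $u_k(\sigma,y)$, those of the Seiberg-Witten integrable system. Each $u_k$ is constant on the graph $\sigma=a+\partial S$. Indeed, its restriction is a series of Laurent polynomials in $y$ annihilated by the flow $a\cdot\partial+O(q)$ of $H$, and $a\cdot\nu\neq0$ for $\nu\neq0$. The graph is therefore part of a fiber, and $a$ is the period of $\lambda/2\pi i$ on the circles of $T^\vee$. The extremum equations become
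\begin{equation}\label{eq:vac}
y=\exp\frac{\partial\CW_{2d}}{\partial\sigma}~,\qquad u_k(\sigma,y)=u_k~,
\end{equation}
and the extremal value becomes
\begin{equation}\label{eq:action}
\CW=\CW_{2d}-\sigma\cdot\frac{\partial\CW_{2d}}{\partial\sigma}+\int_{p_0}^{p}\lambda~.
\end{equation}
The integral runs inside the fiber, from the point $p_0$ with $y=1$ to the solution $p$ of (\ref{eq:vac}). These two equations resum the instanton series and continue it over the whole Coulomb branch. The continuation reaches all solutions of (\ref{eq:vac}) which lie in the same irreducible family as a weak coupling vacuum. For free chiral multiplets, $y$ is a single-valued function of $\sigma$ and every solution is reached.

\section{Basic examples}

\subsection{Pure $SU(2)$}

Write the twisted masses as $(\sigma,-\sigma)$ and set $q=\Lambda^4$. There is only one Hamiltonian, and (\ref{eq:vac}) is a single equation valid for every $2d$ theory:
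\begin{equation}\label{eq:su2}
u=\sigma^2-\frac{\Lambda^4}{\sigma^2}\,\sinh^2\!\Big(\frac12\frac{d\CW_{2d}}{d\sigma}\Big)~.
\end{equation}

\subsubsection{Coupling to a chiral doublet}

For masses $m\mp\sigma$ we have $\exp(d\CW_{2d}/d\sigma)=(m-\sigma)/(m+\sigma)$. In terms of $Y=m^2-\sigma^2$ we find
\begin{equation}\label{eq:doublet}
m^2-u=Y+\frac{\Lambda^4}{Y}~,\qquad -\partial_m\CW=\log Y~.
\end{equation}
This is the result of \cite{GGS}, including both sheets.

\subsubsection{Coupling to chirals of higher spin}

A multiplet of spin $j$ has masses $m-n\sigma$, with $n=2j,2j-2,\dots,-2j$. Define $F(\sigma)=\prod_{n>0}(m-n\sigma)^n$. Then (\ref{eq:su2}) reads
\begin{equation}\label{eq:spinj}
u=\sigma^2-\Lambda^4\,\frac{\big(F(\sigma)-F(-\sigma)\big)^2}{4\sigma^2F(\sigma)F(-\sigma)}~,\qquad
-\partial_m\CW=\sum_n\log(m-n\sigma)~.
\end{equation}
As a function of $\sigma^2$, the right hand side of the first equation has a simple pole at infinity and a pole of order $n$ at each $m^2/n^2$. The defect therefore has $1+\lfloor (j+\frac12)^2\rfloor$ vacua.

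For the triplet, set $Y=m^2-4\sigma^2$. The three vacua obey
\begin{equation}
m^2=\frac{Y^2\,(Y+4u)}{Y^2-64\Lambda^4}~,\qquad -\partial_m\CW=\log(mY)~.
\end{equation}
As $m$ varies they sweep out an elliptic curve branched at $Y=-4u,\pm8\Lambda^2,\infty$. It degenerates exactly at the monopole and dyon points $u=\pm2\Lambda^2$.

One could try instead to build a triplet resolvent by factorizing adjoint traces into products of fundamental ones, as the prescription of \cite{GLMS} does in the flat space limit. For $u>2\Lambda^2>0$ the eigenvalue density would be the convolution of two densities with inverse square root edges. Such a convolution has a non-zero limit at its endpoint $m_0=2\sqrt{u+2\Lambda^2}$, so $\CW$ would contain a term $(m-m_0)^2\log(m-m_0)$. No number of turns around $m_0$ would bring $\CW$ back to itself up to periods and masses, and infinitely many vacua would have to meet there.

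\subsection{$\CN=2$ SQCD}

Now take $SU(N)$ with $0\leq N_f\leq2N-2$. Set $K(x)=\prod_f(x-\mu_f)$ and $\tilde q=(-1)^Nq=\Lambda^{2N-N_f}$. We package $(\sigma,y)$ into the polynomials familiar from separation of variables \cite{Sklyanin} and from \cite{BDG}:
\begin{equation}\label{eq:ABCD}
A(x)=\prod_i(x-\sigma_i)~,\qquad B(\sigma_i)=y_i~,\qquad C(\sigma_i)=-\frac{K(\sigma_i)}{y_i}~,\qquad AD-BC=K~.
\end{equation}
The interpolating polynomials $B$ and $C$ have degree at most $N-1$. Hence $D$ is a polynomial of degree at most $N-2$, which is unchanged by a common rescaling of the $y_i$. We claim that the Hamiltonians are the coefficients of
\begin{equation}\label{eq:P}
P(x)=A(x)+\tilde q\,D(x)~.
\end{equation}

For $\alpha=e_i-e_j$, equation (\ref{eq:c}) gives $c_\alpha=(-1)^{N-1}K(\sigma_j)/A'(\sigma_i)A'(\sigma_j)$. The coefficients of $x^{N-1}$ in $B$ and $C$ are $b=\sum_iB(\sigma_i)/A'(\sigma_i)$ and $c=\sum_iC(\sigma_i)/A'(\sigma_i)$. Using $\sum_i1/A'(\sigma_i)=0$ we get $\fm=(-1)^Nbc$. Thus the coefficient of $x^{N-2}$ in $P$ is $-H$, up to the constant $\tilde q$ when $N_f=2N-2$.

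Next, let $x_1,\dots,x_{N-1}$ be the zeros of $B$, and let $Y_j=A(x_j)$. Since $AD=K$ at these points, each $(x_j,Y_j)$ lies on the Seiberg-Witten curve
\begin{equation}\label{eq:curve}
Y+\frac{\tilde q\,K(x)}{Y}=P(x)~.
\end{equation}
At fixed $P$, consider
\begin{equation}
I=\sum_j\int_\infty^{x_j}\log\frac{A(x)}{Y(x)}\,dx~,
\end{equation}
with contours starting on the sheet where $Y\sim x^N$. The integrand vanishes at the upper endpoints, and $y_i\propto\prod_j(x_j-\sigma_i)$. It follows that $dI=-\log y\cdot d\sigma$. Hence $\lambda$ is closed on the level sets of $P$, so they are Lagrangian and the coefficients of $P$ commute. This proves the claim.

At $y=1$ all the $x_j$ go to infinity and $I=0$. Equation (\ref{eq:action}) therefore gives $\CW=\CW_{2d}+I$. Let $\CW_{\rm cl}(x;\sigma)=-\Tr(x-\sigma)\log\frac{x-\sigma}{e}$, and let $\CW_{\rm res}(x)$ be the integrated resolvent of \cite{GGS}, which obeys $\partial_x\CW_{\rm res}=-\log Y$ and has the same behavior at large $x$. Then, for any $2d$ theory,
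\begin{equation}\label{eq:sun}
\CW=\CW_{2d}(\sigma)+\sum_{B(x_j)=0}\Big[\CW_{\rm res}(x_j)-\CW_{\rm cl}(x_j;\sigma)\Big]~,
\end{equation}
where $\sigma$ solves (\ref{eq:P}) with $y_i=\exp(\partial\CW_{2d}/\partial\sigma_i)$. If $B$ has degree less than $N-1$, the missing zeros are at infinity and do not contribute.

\subsubsection{Recovering the resolvent rule}

Suppose the $2d$ theory is a GLSM in which $SU(N)$ acts only on $k\leq N-1$ multiplets with masses $x_j-\sigma_i$. Each $x_j$ may be a twisted mass or an eigenvalue of a $2d$ vector multiplet scalar. Then $y_i=\prod_j(x_j-\sigma_i)$, so the $x_j$ are precisely the zeros of $B$. In (\ref{eq:sun}) the one-loop terms cancel and are replaced by $\CW_{\rm res}(x_j)$. In the $2d$ vacuum equations, $A(x_j)$ equals $Y(x_j)$. This is the rule of \cite{GGS}. The condition $k\leq N-1$ covers their fundamental chiral, projective space, Grassmannian and flag defects.

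\subsubsection{Two descriptions of the same defect}

The bound on $k$ cannot be dropped. Consider a $2d$ $U(N)$ gauge theory with scalar eigenvalues $s_j$, chirals of masses $s_j-\sigma_i$ and $m-s_j$, and exponentiated FI parameter $Q$. In its unique vacuum
\begin{equation}
\prod_j(x-s_j)=A(x)-Q\,(m-x)~,
\end{equation}
so that $y_i\propto m-\sigma_i$ and $\partial_m\CW_{2d}=-\log A(m)$. The theory is dual to one free multiplet of mesons \cite{BPZ}. When we couple it to pure $SU(N)$, our formula gives $\partial_m\CW=-\log Y(m)$ in either description.

The resolvent rule applied to the gauge theory gives instead $Y(s_j)=Q(m-s_j)$. In terms of $\delta=m-s$ this is the equation $\delta\,P(m-\delta)=Q\delta^2+\tilde q/Q$, whose $N+1$ roots have product $\tilde q/Q$. One root is small, $\delta_0\approx\tilde q/QP(m)$, and the weak coupling vacuum uses the other $N$. We find
\begin{equation}
\partial_m\CW=-\log\frac{\tilde q}{Q\delta_0}=-\log Y(m-\delta_0)~,
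\end{equation}
which differs from the meson answer at one instanton. Thus no prescription which depends only on the $2d$ theory can agree with the resolvent rule for all GLSMs.

\subsection{Pure gauge theory with any gauge group}

Identify $\ft$ with a Cartan subalgebra of the dual Lie algebra ${\mathfrak g}^\vee$, whose roots are $\sigma\mapsto\alpha^\vee\cdot\sigma$. Let $f$ be the sum of the simple lowering generators, and let $N_\pm$ be the unipotent subgroups of $G^\vee$. For regular $\sigma$ there is a unique $n\in N_-$ conjugating $\sigma$ to $f+\sigma$. Define the commuting pair
\begin{equation}
X=f+\sigma~,\qquad g=n\,y\,n^{-1}~.
\end{equation}
A Weyl transformation of $(\sigma,y)$ acts on this pair as conjugation by an element of $N_+$ \cite{Kostant}.

Let $V$ be the representation of $G^\vee$ with highest weight $\theta^\vee$ and highest weight vector $v$. Its non-zero weights are the coroots of the long roots of $G$. We claim that the lowest weight component of $gv$ is a non-zero multiple of $\fm$. This is an instance of the isomorphism of \cite{BFM}, and it can be checked as follows.

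That component is invariant under conjugation of $g$ by $N_+$, hence Weyl invariant. It is a combination of $1$ and the $y^{\alpha^\vee}$ which vanishes at $y=1$. So it is enough to compute the coefficient of $y^{\theta^\vee}$, which is the lowest component of the eigenvector $nv$ of $X$. Solving for this eigenvector weight by weight gives a rational function of degree $2-2h$, with at most one denominator $(\theta^\vee-\kappa)\cdot\sigma$ for each weight $\kappa$. Since $n$ is regular away from the root hyperplanes, only the weights $\kappa=\theta^\vee-j\beta^\vee$ with $\beta>0$ and $1\leq j\leq\beta(\theta^\vee)$ produce poles. There are $2h-2$ of these, so the numerator is a constant and we obtain a multiple of $c_\theta$. The multiple is not zero, because $e^Xv$ has a non-zero lowest component at $\sigma=0$.

The Langlands dual of the affine algebra of $G$ is a possibly twisted loop algebra. Its component of degree zero is ${\mathfrak g}^\vee$, and its components of degree $\pm1$ are copies of $V$. Choose highest weight vectors $E_\pm$ in these copies, normalized so that $(E_+,gE_-)=-\fm$, and set
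\begin{equation}\label{eq:lax}
L(\zeta)=X+\zeta\,E_++\frac{q}{\zeta}\,g E_-~.
\end{equation}
The Hamiltonians $u_k$ are the $\zeta$-independent terms of the basic invariant polynomials of $L(\zeta)$. In particular the $\zeta$-independent term of $\frac12(L,L)$ is $H$.

To see that they commute, write a generic $g$ as $n_1\,t\,w_0\,n_2$. Here $n_{1,2}\in N_+$, $t\in T^\vee$, and $w_0$ is the lift of the longest Weyl element which sends $f$ to $\sum_ie_i$. Because $g$ commutes with $X$, we have $n_1^{-1}Xn_1=(tw_0)\,n_2Xn_2^{-1}\,(tw_0)^{-1}$. The left hand side is $f$ plus an upper triangular element, and the right hand side is $\sum_it^{\alpha_i^\vee}e_i$ plus a lower triangular one. Therefore
\begin{equation}
n_1^{-1}L(\zeta)\,n_1=f+\varpi+\sum_it^{\alpha_i^\vee}e_i+\zeta\,E_++\frac q\zeta\,t^{-\theta^\vee}w_0E_-
\end{equation}
for some $\varpi\in\ft$. Evaluating the form $(X,g^{-1}dg)$ in the two parameterizations of $g$ gives
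\begin{equation}\label{eq:liouville}
\lambda=\varpi\cdot d\log t+d\chi(n_1)+d\chi(n_2)~,
\end{equation}
where $\chi$ is the additive character of $N_+$ defined by $f$. We recognize the Lax operator of the periodic Toda system of the dual affine algebra and, up to exact terms, its Liouville form. This is the Seiberg-Witten integrable system of the pure gauge theory \cite{MW,BE}.

Equations (\ref{eq:vac}), (\ref{eq:action}) and (\ref{eq:lax}) now solve every defect in every pure gauge theory. For chirals in an arbitrary representation $R$, with weights $\rho$ and masses $m-\rho(\sigma)$, the data are
\begin{equation}\label{eq:R}
y^\nu=\prod_\rho\big(m-\rho(\sigma)\big)^{\rho(\nu)}~,\qquad -\partial_m\CW=\log{\det}_R\,(m-\sigma)~.
\end{equation}
The vacuum equations are then algebraic, and $-\partial_m^2\CW$ is an algebraic function which generalizes the resolvent to any $G$ and $R$.

\section{Derivation from instanton counting}

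\subsection{The partition function}

Place the defect along the $z$ plane, at $z_\perp=0$, and turn on an $\Omega$ background \cite{Nekrasov} with parameter $\eps_1$ along the defect and $\eps_2$ transverse to it. Let
\begin{equation}
{\rm Gr}=G((z^{-1}))/G[z]
\end{equation}
be the space of $G$-bundles on the $z$ sphere trivialized near $z=\infty$. Restricting an instanton to the planes of constant $z_\perp$ gives a map from the $z_\perp$ sphere to ${\rm Gr}$. The map sends $\infty$ to the trivial bundle, and its degree is the instanton number \cite{Atiyah,BFG}. We complete the moduli space by stable maps, as in Givental's graph space \cite{Givental}, with a marked point over $z_\perp=0$. The image of the marked point is the gauge bundle seen by the defect.

The torus fixed points of ${\rm Gr}$ are the Abelian bundles $b_\nu=z^{-\nu}$ of flux $\nu$. In such a bundle the twisted mass at $z=0$ is
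\begin{equation}
\sigma=a+\eps_1\nu~.
\end{equation}
Translation by $z^{-\nu}$ identifies the geometry near $b_\nu$ with the geometry near $b_0$, with $a$ replaced by $\sigma$.

The only input we need from the $2d$ theory is the standard fact that its partition function in this background, with a given vacuum at infinity, is its zero flux partition function evaluated at $\sigma$. It has an asymptotic expansion
\begin{equation}
Z_{2d}(\sigma)=\exp\Big(\frac{1}{\eps_1}\CW_{2d}(\sigma)+O(1)\Big)~.
\end{equation}
For a chiral multiplet of mass $x$ it is the regularized product $\prod_{n\geq0}(x-n\eps_1)^{-1}$. For non-linear sigma models the dependence on the flux is the basic property of shift operators \cite{Iritani}.

Localizing with respect to $\eps_2$ collects all instantons into a tree $\Sigma$ of spheres attached at $z_\perp=0$. The tree has two marked points: the attaching point $o$, and the point $o'$ which carries the defect. Let $\CM_k(b)$ be the space of such stable maps of degree $k$ with $o\mapsto b$. Let $\ev$ be evaluation at $o'$, and $\psi$ the cotangent class at $o$. The space $\CM_k(b)$ is smooth of dimension $2hk-1$, and the hypermultiplet zero modes form a bundle $\CV$ of rank $\ell k$ over it (see the appendix). For any function $\varphi(\sigma)$, viewed as a class on ${\rm Gr}$ through its values at the fixed points, define
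\begin{equation}\label{eq:vev}
\vev{\varphi}=\varphi(a)+\sum_{k\geq1}q^k\int_{\CM_k(b_0)}\frac{e(\CV)\ \ev^*\varphi}{\eps_2-\psi}~.
\end{equation}
The denominator comes from smoothing the node at $o$, and the Euler class $e(\CV)$ includes the masses. The coupled partition function is $\vev{Z_{2d}}$, and
\begin{equation}\label{eq:def}
\CW=\lim_{\eps_1,\eps_2\to0}\eps_1\log\frac{\vev{Z_{2d}}}{\vev{1}}~.
\end{equation}

\subsection{A Ward identity}

The class $\Theta$ which measures the degree of a curve in ${\rm Gr}$ takes the value $-(\sigma^2-a^2)/2\eps_1$ at $b_\nu$. On $\CM_k(b_0)$ it obeys the genus zero divisor relation of \cite{LeeP},
\begin{equation}
\ev^*\Theta=k\,\psi-\sum_{0<d<k}d\,[\CD_d]~.
\end{equation}
Here $\CD_d$ is the locus where a node separates $o$ from $o'$, with degree $d$ on the side of $o'$. It fibers over $\CM_{k-d}(b_0)$ with fibers $\CM_d(b)$, and $e(\CV)$ factorizes on it. Insert the relation in (\ref{eq:vev}) and use $\psi/(\eps_2-\psi)=\eps_2/(\eps_2-\psi)-1$. We obtain
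\begin{equation}\label{eq:ward}
\eps_1\eps_2\,q\partial_q\vev{\varphi}+\frac12\vev{(\sigma^2-a^2)\,\varphi}=\sum_{d\geq1}q^d\,\vev{\hat\fm_d\,\varphi}~,
\end{equation}
where
\begin{equation}\label{eq:md}
(\hat\fm_d\,\varphi)(b)=d\,\eps_1\int_{\CM_d(b)}e(\CV)\ \ev^*\varphi~.
\end{equation}
By translation, it is enough to compute these operators at $b=b_0$.

\subsection{One instanton}

The one-instanton moduli space is $\IC^2\times O_{\rm min}$, where $O_{\rm min}$ is the minimal nilpotent orbit. Correspondingly the lines through $b_0$ are
\begin{equation}
s\mapsto\exp\Big(\frac{s\,\xi}{z-z_*}\Big)\,b_0~,\qquad z_*\in\IC~,\quad [\xi]\in\IP(O_{\rm min})~,
\end{equation}
and $\CM_1(b_0)$ is the universal line over $\IC\times\IP(O_{\rm min})$. At a fixed point $z_*=0$, $\xi=e_\alpha$ is a long root vector, and $o'$ sits at one of the two ends $b_0$, $b_{\alpha^\vee}$ of the line. The tangent weights are:
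\begin{itemize}
\item $\eps_1$, from $z_*$;
\item $-\alpha(a)$ and the $2h-4$ weights $-\beta(a)$ with $\beta(\alpha^\vee)=1$, from $\IP(O_{\rm min})$;
\item $\alpha(a)+\eps_1$ at $b_0$, or its opposite at $b_{\alpha^\vee}$, from the position of $o'$.
\end{itemize}
By condition (a), each weight with $w(\alpha^\vee)=-1$ gives a summand ${\cal O}(-1)$ of the matter bundle on the line, and contributes the weight $w(a)$ to $\CV$. No other summand contributes. Thus
\begin{equation}\label{eq:m1}
(\hat\fm_1\varphi)(\sigma)=\sum_{\alpha\ {\rm long}}\hat c_\alpha(\sigma)\,\big[\varphi(\sigma+\eps_1\alpha^\vee)-\varphi(\sigma)\big]~,\qquad
\hat c_\alpha=\frac{\alpha(\sigma)}{\alpha(\sigma)+\eps_1}\,c_\alpha~.
\end{equation}
As a check, solving (\ref{eq:ward}) at first order in the pure theory gives
\begin{equation}
\vev{1}=1-\frac{q}{\eps_1\eps_2}\sum_{\alpha\ {\rm long}}\frac{1}{\big(\alpha(a)+\eps_1+\eps_2\big)\,\alpha(a)\prod_{\beta(\alpha^\vee)=1}\beta(a)}+O(q^2)~,
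\end{equation}
which is the known one-instanton partition function for any $G$ \cite{KMST}.

\subsection{Several instantons}

We now show that $\hat\fm_d=0$ for $d\geq2$, by a dimension count. The positions of the instantons along the defect define a proper map $\CM_d(b_0)\to{\rm Sym}^d\IC$. Restricting the cycle $e(\CV)\cap[\CM_d(b_0)]$ to the fiber over the origin lowers its dimension by $d$, and multiplies its localized integrals by $\pm d!\,\eps_1^d$. Evaluation maps this fiber to the ordinary affine Grassmannian of Hecke modifications at $z=0$. Pushing forward, we obtain an equivariant homology class $\Xi$ with no denominators, of complex dimension
\begin{equation}
\dim\Xi=(2h-1-\ell)\,d-1~.
\end{equation}
It is enough to prove that $\Xi=0$.

Suppose not. Expand $\Xi$ in Schubert classes, with coefficients $\Xi_\nu$ which are polynomials in $a$, $\eps_1$ and the masses. Choose $\nu$ maximal in the Bruhat order such that $\Xi_\nu\neq0$. The contribution of $b_\nu$ to the localization formula for $\Xi$ is then $\Xi_\nu$ divided by the tangent weights of the Schubert cell. In particular some fixed stable map of degree $d$ joins $b_0$ to $b_\nu$.

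Two properties of such maps are shown in the appendix. First, $\nu\in d\,\Pi$. Second, on each of them $e(\CV)$ is divisible by the same product of $\frac12\sum_w|w(\nu)|$ linear factors, each of which contains a mass. The localization denominators contain no masses, so this product divides $\Xi_\nu$. The Schubert cell has dimension at most $\sum_{\alpha>0}|\alpha(\nu)|$. Using condition (b), we get
\begin{equation}
(2h-1-\ell)\,d-1=\dim\Xi\leq\Delta(\nu)\leq(2h-2-\ell)\,d~.
\end{equation}
This forces $d\leq1$. Hence the right hand side of (\ref{eq:ward}) is exactly $q\vev{\hat\fm_1\varphi}$.

\subsection{The flat space limit}

Introduce the generating function of the fluxes, $\vev{y^{(\sigma-a)/\eps_1}}=\exp(\phi(y)/\eps_1)$. At each order in $q$, $\phi$ is a Laurent polynomial in $y$. An insertion of $\sigma$ acts on the generating function as $a+\eps_1\partial$, so the Ward identity becomes
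\begin{equation}\label{eq:phi}
\eps_2\,q\partial_q\phi+a\cdot\partial\phi+\frac12(\partial\phi)^2+\frac{\eps_1}{2}\partial^2\phi
=q\sum_{\alpha\ {\rm long}}\big(y^{\alpha^\vee}-1\big)\ \hat c_\alpha(a+\partial\phi+\eps_1\partial)\cdot1~.
\end{equation}
On the right, $\hat c_\alpha$ is Taylor expanded around $a$ and acts on the constant function $1$.

The coefficient of $q^ky^\nu$ in (\ref{eq:phi}) expresses $(k\eps_2+a\cdot\nu+\frac12\eps_1\nu^2)\,\phi_{k,\nu}$ through lower orders of $\partial\phi$. The prefactor is invertible at $\eps_1=\eps_2=0$ unless $\nu=0$. By induction on $k$,
\begin{equation}
\phi=\frac{\hat\CF}{\eps_2}+\hat S(y)~,
\end{equation}
where $\hat\CF$ is independent of $y$, $\hat S$ has no constant term, and both are regular at $\eps_1=\eps_2=0$. Their limits satisfy
\begin{equation}
H(a+\partial S,y)=\frac12a^2-q\,\partial_q\CF~.
\end{equation}
Thus $S$ is the solution of (\ref{eq:HJ}), and $\CF$ is the instanton prepotential.

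It remains to insert the $2d$ theory. We have $\vev{Z_{2d}}=Z_{2d}(a+\eps_1\partial)\,e^{\phi/\eps_1}|_{y=1}$, and $\hat\CF$ cancels in the ratio (\ref{eq:def}). Let $\hat\CW=\eps_1\log Z_{2d}$, and define an interpolating function by
\begin{equation}
e^{S_\tau/\eps_1}=e^{\tau[\hat\CW(a+\eps_1\partial)-\hat\CW(a)]/\eps_1}\ e^{\hat S/\eps_1}~.
\end{equation}
It obeys $\partial_\tau S_\tau=\hat\CW(a+\partial S_\tau+\eps_1\partial)\cdot1-\hat\CW(a)$. For the coefficient of $q^ky^\nu$ this is a linear equation in $\tau$. Its homogeneous coefficient is $[\hat\CW(a+\eps_1\nu)-\hat\CW(a)]/\eps_1$, and its source is a regular function of lower orders. So $S_\tau$ is regular as well, and in the limit
\begin{equation}
\partial_\tau S_\tau=\CW_{2d}(a+\partial S_\tau)-\CW_{2d}(a)~.
\end{equation}
Along the characteristics of this equation, $\sigma=a+\partial S_\tau$ is constant and $\log y$ decreases at the rate $\partial\CW_{2d}/\partial\sigma$. The characteristic which ends at $y=1$ for $\tau=1$ starts at $\log y=\partial\CW_{2d}/\partial\sigma$, with $\sigma=a+\partial S(y)$. Integrating along it,
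\begin{equation}
S_{\tau=1}(1)=S(y)+\CW_{2d}(\sigma)-\CW_{2d}(a)-(\sigma-a)\cdot\log y~.
\end{equation}
Finally, (\ref{eq:def}) equals $\CW_{2d}(a)+S_{\tau=1}(1)-S(1)$. This is (\ref{eq:main}), and the derivation is complete.

\section{Monodromies and hidden vacua}

We can now resolve the puzzle of the introduction for any $2d$ theory, coupled to any pure gauge theory or to SQCD with $N_f\leq2N-2$. Continue (\ref{eq:action}) around a closed loop in the space of vacua of the coupled system. The point $(\sigma,y)$ returns to itself up to a Weyl transformation, which leaves (\ref{eq:action}) invariant.

The $2d$ superpotential can shift by $2\pi i$ times an integer combination of its twisted masses. This consists of a weight of $G$ evaluated on $\sigma$, and a combination $n\cdot m$ of the remaining $2d$ masses. The term linear in $\sigma$ cancels in $\CW_{2d}-\sigma\cdot\partial\CW_{2d}/\partial\sigma$.

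The base point $p_0$ is single valued. In the pure theory, $u_k(\sigma,1)$ is the classical Casimir of $\sigma$, since the dimension $2h$ of $q$ exceeds the degree of every Casimir. In SQCD, at $y=1$ the polynomial $D$ is the polynomial part of $K/A$, and (\ref{eq:P}) determines the coefficients of $A$ one after the other. The integral in (\ref{eq:action}) can therefore only change by a period of $\lambda$ on the fiber.

In the pure theory, (\ref{eq:liouville}) identifies these periods with the Toda action integrals. In SQCD, the relations $y_i\propto\prod_j(x_j-\sigma_i)$ and $Y_j=\prod_i(x_j-\sigma_i)$ give
\begin{equation}
\lambda=\sum_j\big(x_j\,d\log Y_j-N\,dx_j\big)~,
\end{equation}
so they are periods of the Seiberg-Witten differential on (\ref{eq:curve}). In both cases
\begin{equation}
\frac{\CW}{2\pi i}\ \to\ \frac{\CW}{2\pi i}+n_e\cdot a+n_m\cdot a_D+n_f\cdot\mu+n\cdot m~,
\end{equation}
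with integral charges.

The infrared monodromy parameters also have a simple meaning. From (\ref{eq:main}),
\begin{equation}
\frac{\partial\CW}{\partial a}=\log y+\partial_aS(y)-\partial_aS(1)~,
\end{equation}
which is the difference between the angle variables of $p$ and $p_0$. The $2d$ theory selects a point on the Seiberg-Witten torus, and the coordinates of that point are the monodromy parameters.

The same picture suggests a physical origin for the hidden vacua. The twisted mass $\sigma$ felt by the defect is a dynamical quantity, and it need not be close to the bulk value $a$. At small $\Lambda$, one solution of (\ref{eq:spinj}) has $\sigma\approx a$. The others lie near the poles, where the instanton correction competes with the classical term. There are $n$ of them near $\sigma=m/n$, and in these the chiral of weight $n$ has a mass proportional to $\Lambda^{4/n}$.

For the doublet, (\ref{eq:doublet}) gives $m^2-\sigma^2\approx\Lambda^4/(m^2-u)$ on the second sheet. It was noted in \cite{GGS} that this vacuum seems to require a very heavy $2d$ field to condense. In our variables that field is light, however large $m^2-u$ may be.

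\section{Conclusions and Outlook}

Gauging the symmetry of a $2d$ theory by $4d$ vector multiplets acts on its twisted superpotential by the universal transform (\ref{eq:main}). We derived this to all instanton orders for the bulk theories of section 2, and resummed it for all pure gauge theories and for SQCD with $N_f\leq2N-2$. For decoupled gauge factors one applies the transform to each factor in turn.

Our derivation does not cover conformal theories, quivers or the $\CN=2^*$ theory, for which \cite{GGS} treat GLSMs with fundamental chirals. The Ward identity (\ref{eq:ward}) does not use conditions (a) and (b), but without them the operators $\hat\fm_d$ with $d\geq2$ need not vanish. It would be interesting to sum them, and to see whether (\ref{eq:sun}) holds for every theory with an $SU(N)$ gauge factor. Other natural questions are the lift to five dimensions and the effect of $\CN=1$ deformations on a general defect.

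\appendix
\section{Properties of the moduli spaces}

A point of $\CM_k(b)$ is a nodal genus zero curve $\Sigma$ with two marked points, together with a $G$-bundle $\CE$ on $\Sigma\times\IP^1$. The bundle is trivialized near $z=\infty$ and restricts to $b$ at $o$. It is trivial on $\Sigma\times\{z\}$ for all but finitely many $z$.

\subsection{Smoothness and zero modes}

Let $\pi$ be the projection to the $z$ plane and let $R$ be a representation. Generic triviality implies that $\pi_*\CE_R(-o)=0$ and that $\CT_R=R^1\pi_*\CE_R(-o)$ is a torsion sheaf. By the index theorem its length is $k$ times the Dynkin index of $R$. Hence the cohomology of $\CE_R(-o-\infty)$ on $\Sigma\times\IP^1$ lies in degree one, where it equals $H^0(\CT_R)$.

For $R=U$ this defines the bundle $\CV$, of rank $\ell k$. For the adjoint representation it shows that deformations of $\CE$ are unobstructed and have dimension $2hk$. Two-pointed genus zero curves form a smooth stack of dimension $-1$. So $\CM_k(b)$ is smooth of dimension $2hk-1$, and the loci of reducible curves are normal crossing divisors. If a node divides $\Sigma$ in two, $\CV$ is an extension of the corresponding bundles for the two parts, with the node playing the role of $o$ on the far part. This gives the factorization of $e(\CV)$ used in (\ref{eq:ward}).

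\subsection{Properness}

For $s\in\Sigma$, let $E_s$ be the restriction of $\CE_R$ to $\{s\}\times\IC$. The sheaves $E_s$ are identified with each other at generic $z$, and all of them contain $\pi_*\CE_R$. The exact sequence $0\to\pi_*\CE_R\to E_o\to\CT_R$ then shows that
\begin{equation}\label{eq:subq}
E_o/(E_o\cap E_s)\quad\text{is a subquotient of }\CT_R~.
\end{equation}

The support of $\CT_{\rm adj}$ is $2h$ times a divisor of degree $k$ in the $z$ plane. This defines the map to ${\rm Sym}^k\IC$, which extends the factorization map of \cite{BFG}. Since the adjoint representation is self-dual, (\ref{eq:subq}) shows that every bundle in the image of $\Sigma$ is a Hecke modification of $b$ along this divisor, with poles of bounded order. Such modifications form a projective family over ${\rm Sym}^k\IC$, a closed subscheme of the Beilinson-Drinfeld Grassmannian. The space $\CM_k(b)$ is a closed locus in the space of stable maps to the fibers of this family. It is therefore proper over ${\rm Sym}^k\IC$, and over the origin its image consists of modifications at $z=0$.

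\subsection{Fixed stable maps}

The tangent weights of ${\rm Gr}$ at $b_\nu$ are $\alpha(\sigma)+n\eps_1$ and $n\eps_1$, with $n\geq1$. The weights $n\eps_1$ point along the fixed locus of the Cartan torus, whose components are affine and contain no compact curves. Each weight $\alpha(\sigma)+n\eps_1$ gives an isolated invariant sphere from $b_\nu$ to $b_{\nu+n\alpha^\vee}$, of degree $\frac n2\,\alpha^\vee\cdot\alpha^\vee$.

For long $\alpha$ the degree is $n$, and $n\alpha^\vee\in n\Pi$. For short $\alpha$ the degree is at least $2n$, and $\alpha^\vee$ is a sum of two coroots of long roots, so $n\alpha^\vee\in2n\Pi$. A fixed stable map of degree $d$ connects $o$ to $o'$ by a chain of covers of these spheres. If $o'$ maps to $b_\nu$, it follows that $\nu\in d\,\Pi$.

On a component of the fixed locus, $\CV$ is an iterated extension of contributions from the components of $\Sigma$. Contracted components contribute nothing, and the others are rigid. Hence $e(\CV)$ is a product of torus weights, each shifted by a mass. By (\ref{eq:subq}), these include the weights of $E_o/(E_o\cap E_{o'})$ for $R=U$, which are
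\begin{equation}
w(a)-j\eps_1-\mu_w~,\qquad w(\nu)<0~,\quad 0\leq j<|w(\nu)|~.
\end{equation}
They depend only on $\nu$. Because the weights of $U$ sum to zero, there are $\frac12\sum_w|w(\nu)|$ of them, as claimed in section 4.4.

\end{document}
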